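\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
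\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ev}{ev}

\title{On the coefficients of double Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14C17, 05E05, 52B40}
\keywords{Double Grothendieck polynomials, Rothe diagrams, Chern numbers,
Lorentzian polynomials, $M^\natural$-convex sets}

\begin{document}

\begin{abstract}
We give a short proof of Cid-Ruiz's theorem that double Grothendieck polynomials have
$M^\natural$-convex support. We identify their coefficients, up to sign, with Chern numbers of
globally generated bundles on a tower of $\PP^1$-bundles, which also shows that their positive
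homogenizations are denormalized Lorentzian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Grothendieck polynomials of Lascoux and Sch\"utzenberger \cite{LS} are the $K$-theoretic
counterparts of Schubert polynomials. The question of which monomials occur in them has
received much attention (see, e.g., \cite{MTY,MSS,HMSSD,NW,CR}). The purpose of this paper is
to give a direct proof of the recent theorem of Cid-Ruiz \cite{CR} on the monomials of double
Grothendieck polynomials.

We use the conventions of \cite{CR}. Fix variables $\bx=(x_1,\ldots,x_n)$ and
$\by=(y_1,\ldots,y_n)$. The symmetric group $S_n$ has length function $\ell$, simple
transpositions $s_1,\ldots,s_{n-1}$ and longest element $w_0$. It permutes the variables
$\bx$, and we write $\partial_i(f):=(f-s_i(f))/(x_i-x_{i+1})$.

\begin{definition}\label{def:groth}
The \emph{double Grothendieck polynomials} $\G_w=\G_w(\bx;\by)$ are defined by descending
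induction on the length of $w\in S_n$:
$$
\G_{w_0}\;:=\;\prod_{i+j\le n}(x_i+y_j-x_iy_j),\qquad
\G_{w}\;:=\;\partial_i\bigl((1-x_{i+1})\,\G_{ws_i}\bigr)\quad\text{if } w(i)<w(i+1).
$$
Setting $\by=\mathbf 0$ gives the \emph{ordinary} Grothendieck polynomials.
\end{definition}

The \emph{support} $\Supp(f)$ of a polynomial $f$ is the set of exponent vectors of its
monomials. In the terminology of Monical, Tokcan, and Yong \cite{MTY}, $f$ has a
\emph{saturated Newton polytope} if the convex hull of $\Supp(f)$ contains no other lattice
points. This follows whenever $\Supp(f)$ is $M^\natural$-convex (see Section~\ref{sec:convex}).
The latter property was established for Schubert polynomials in \cite{FMS}, for double Schubert
polynomials in \cite{CCMM}, and for ordinary Grothendieck polynomials by Nguyen-Dang and Wang
\cite{NW}. All three results are contained in the theorem that we reprove here.

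\begin{headthm}[{Cid-Ruiz \cite{CR}}]\label{thm:main}
Let $w\in S_n$. Then $\Supp(\G_w(\bx;\by))\subset\NN^{2n}$ is $M^\natural$-convex, and hence
$\G_w(\bx;\by)$ has a saturated Newton polytope.
\end{headthm}

We obtain it from a stronger statement about the coefficients. Define integers $g_{\ba,\bb}$,
depending on $w$, by
$$
\G_w(\bx;\by)\;=\;\sum_{\ba,\bb\in\NN^n}(-1)^{|\ba|+|\bb|-\ell(w)}\,g_{\ba,\bb}\,\bx^\ba\by^\bb,
$$
where $|\ba|$ denotes the sum of the entries of $\ba$.

\begin{headthm}\label{thm:lorentzian}
For every $w\in S_n$ and every integer $d\ge\ell(w)$, the polynomial
$$
F_{w,d}(\bx,\by,z)\;:=\;\sum_{|\ba|+|\bb|\le d}g_{\ba,\bb}\,\bx^\ba\by^\bb z^{d-|\ba|-|\bb|}
$$
is denormalized Lorentzian.
\end{headthm}

Theorem~\ref{thm:main} follows by taking $d=\deg(\G_w)$. At the other extreme,
$F_{w,\ell(w)}$ is the double Schubert polynomial $\mathfrak S_w(\bx;-\by)$. This case of
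Theorem~\ref{thm:lorentzian} was conjectured by Huh, Matherne, M\'esz\'aros, and St.~Dizier
\cite[after Conjecture~15]{HMMSD}. It is not treated in \cite{NW} or \cite{CR}, and we know of
no earlier proof.

The proof in \cite{CR} starts from the theorem of \cite{NW} and passes from one alphabet to
two. That passage uses matrix Schubert varieties and their standardizations, a rigidity theorem
based on rational singularities and Kawamata--Viehweg vanishing, the results of \cite{CCMM} and
\cite{PSW} on the lowest and highest degree parts of $\G_w$, and a comparison of polymatroid
rank functions. We use none of these, nor do we assume the ordinary case. Our only outside inputs
are the formalism of Chern classes and the general facts recalled in Section~\ref{sec:convex}.

Our argument has two steps. First, we show by an elementary computation that $\G_w$ is obtained
from a single rational function by applying one divided difference, in auxiliary variables, for
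each cell of the Rothe diagram of $w$. Second, we read this formula as a pushforward along a
tower with one $\PP^1$-bundle for each cell.

The plan of realizing the coefficients by globally generated bundles on such a tower is due to
Nguyen-Dang and Wang \cite{NW}, who carried it out for ordinary Grothendieck polynomials (see
also \cite[Appendix~A]{CR}). Their tower follows the recursion from $w_0$ to $w$ in reciprocal
variables, and its local factors have to be regrouped into globally generated bundles. What is new
here is the formula of Theorem~\ref{thm:formula} and the tower attached to it. They treat $\bx$
and $\by$ alike, and each variable comes with one bundle that is visibly globally generated.

\medskip
\noindent\textbf{Convention.}
Varieties are irreducible and defined over $\mathbb C$. Subbundles have locally free quotients,
$\PP(\sK)$ is the bundle of lines in $\sK$, and $c_t(\sK):=\sum_k c_k(\sK)t^k$. Pullbacks of
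bundles and of classes are omitted from the notation. We write $[n]:=\{1,\ldots,n\}$.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:convex} collects the background. The divided difference formula is proved in
Section~\ref{sec:formula}, and the tower is built in Section~\ref{sec:tower}. The two are
combined in Section~\ref{sec:proof}.

\section{\texorpdfstring{$M^\natural$}{M-natural}-convex sets and Chern numbers}
\label{sec:convex}

This section contains only known material. Our references are \cite{Murota}, \cite{BH} and
\cite{Fulton}. Let $\ee_1,\ldots,\ee_k$ be the standard basis of $\ZZ^k$.

\begin{definition}\label{def:convex}
Let $S\subset\NN^k$ be finite and nonempty. We call $S$ \emph{$M$-convex} if, whenever
$\ba,\bb\in S$ and $a_i>b_i$, some index $j$ with $a_j<b_j$ has both $\ba-\ee_i+\ee_j$ and
$\bb+\ee_i-\ee_j$ in $S$. We call $S$ \emph{$M^\natural$-convex} if
$\{(\ba,d-|\ba|)\mid\ba\in S\}$ is $M$-convex for one, and hence every, integer
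$d\ge\max_{\ba\in S}|\ba|$.
\end{definition}

An $M$-convex set contains all lattice points of its convex hull \cite[Chapter~4]{Murota}.
Dropping the last coordinate shows that $M^\natural$-convex sets do as well.

Let $\Nm$ be the linear operator on $\mathbb R[t_1,\ldots,t_k]$ that sends $\bt^\ba$ to
$\bt^\ba/(a_1!\cdots a_k!)$. A form $f$ is called \emph{denormalized Lorentzian} when $\Nm(f)$
belongs to the class of \emph{Lorentzian} polynomials of \cite{BH}. The next theorem lists all
that we need about this class.

\begin{theorem}[{Br\"and\'en--Huh \cite[Definition~2.1, Theorems~2.25 and~4.6]{BH}}]\label{thm:BH}
\leavevmode
\begin{enumerate}[\rm (i)]
\item Partial derivatives of Lorentzian polynomials are Lorentzian.
\item A nonzero Lorentzian polynomial has $M$-convex support.
\item If $\xi_1,\ldots,\xi_k$ are nef divisor classes on a projective variety $Z$ of dimension
$e$, then $\frac1{e!}\int_Z(t_1\xi_1+\cdots+t_k\xi_k)^e$ is Lorentzian.
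\end{enumerate}
\end{theorem}

Let $\sK$ be a vector bundle of rank $r+1$ on a smooth variety $Y$, let
$\eta:\PP(\sK)\to Y$ be the projection, and let $\xi:=c_1(\OO_{\PP(\sK)}(1))$. By
\cite[\S\S3.1--3.2]{Fulton},
\begin{equation}\label{eq:segre}
\eta_*(\xi^a)=0\quad\text{for } 0\le a<r,\qquad\text{and}\qquad
\sum_{a\ge0}\eta_*(\xi^{r+a})\,t^a\;=\;c_t(\sK)^{-1}.
\end{equation}
The following consequence is a case of \cite[Proposition~6.2]{CRSegre}; the same device
appears in \cite{BEST} and \cite{NW}. We include its proof.

\begin{lemma}\label{lem:chern}
Let $\sG_1,\ldots,\sG_k$ be globally generated vector bundles on a smooth projective variety
$Y$ of dimension $d$. Then the following polynomial is denormalized Lorentzian:
$$
f(\bt)\;:=\;\sum_{|\ba|=d}\Big(\int_Y c_{a_1}(\sG_1)\cdots c_{a_k}(\sG_k)\Big)\,\bt^\ba .
$$
\end{lemma}
\begin{proof}
Write $\sG_i$ as the quotient of a trivial bundle by a subbundle $\sK_i$ of rank $r_i+1\ge1$,
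so that $c_t(\sK_i)^{-1}=c_t(\sG_i)$. The fiber product
$Z:=\PP(\sK_1)\times_Y\cdots\times_Y\PP(\sK_k)$ is a projective variety of dimension
$e:=d+|\br|$. The line bundle $\OO_{\PP(\sK_i)}(1)$ is a quotient of a trivial bundle, so its
first Chern class $\xi_i$ is nef on $Z$. Applying \eqref{eq:segre} to each factor gives
$$
\frac1{e!}\int_Z(t_1\xi_1+\cdots+t_k\xi_k)^e\;=\;\Nm(\bt^\br f).
$$
Differentiating $r_i$ times with respect to each $t_i$ turns this polynomial into $\Nm(f)$.
We conclude by Theorem~\ref{thm:BH}(iii) and (i).
\end{proof}

\section{Divided differences along the Rothe diagram}\label{sec:formula}

In this section, we prove a formula for $\G_w$ by manipulating power series. As in \cite{FK},
we keep track of degrees with a parameter $\beta$, and set
$$
G_w\;:=\;(-\beta)^{-\ell(w)}\,\G_w(-\beta\bx;-\beta\by)
\;=\;\sum_{\ba,\bb}g_{\ba,\bb}\,\beta^{|\ba|+|\bb|-\ell(w)}\,\bx^\ba\by^\bb .
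$$
Definition~\ref{def:groth} becomes
\begin{equation}\label{eq:recursion}
G_{w_0}=\prod_{i+j\le n}(x_i+y_j+\beta x_iy_j),\qquad
G_w=\partial_i\bigl((1+\beta x_{i+1})\,G_{ws_i}\bigr)\quad\text{if } w(i)<w(i+1).
\end{equation}
In particular, $G_w$ is a polynomial in $\beta$, so $g_{\ba,\bb}=0$ when $|\ba|+|\bb|<\ell(w)$.

Let $R:=\ZZ[\beta,p_1,\ldots,p_n,q_1,\ldots,q_n]$. Let $\ev:R\to\ZZ[\beta]$ be the
substitution that sends every $p_i$ to $\beta$ and every $q_j$ to $0$. For a cell
$(i,j)\in[n]^2$, in row $i$ and column $j$, let $\tau_{i,j}$ exchange $p_i$ and $q_j$, and put
$$
\Delta_{i,j}(f)\;:=\;\frac{f-\tau_{i,j}(f)}{q_j-p_i}.
$$
These maps extend coefficientwise to $R[[\bx,\by]]$, where they commute with the $\partial_i$.
Two operators $\Delta_{i,j}$ commute if their cells share neither a row nor a column. Directly
from the definition,
\begin{equation}\label{eq:leibniz}
\Delta_{i,j}(p_if)\;=\;p_i\,\Delta_{i,j}(f)-\tau_{i,j}(f)\;=\;q_j\,\Delta_{i,j}(f)-f.
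\end{equation}

\begin{definition}
The \emph{Rothe diagram} of $w\in S_n$ is the set of $\ell(w)$ cells
$$
D(w)\;:=\;\big\{(i,j)\in[n]^2\mid j<w(i)\text{ and } i<w^{-1}(j)\big\}.
$$
The \emph{reading order} on $[n]^2$ is $(1,1),(1,2),\ldots,(1,n),(2,1),\ldots,(n,n)$. We denote
by $\Delta_w$ the composition of the operators $\Delta_{i,j}$ with $(i,j)\in D(w)$, where
earlier cells act first. Finally, let
$$
\Omega\;:=\;\prod_{1\le r\le k\le n}\frac{1+\beta x_r}{1+p_kx_r}\;
\prod_{1\le s\le k\le n}\frac{1+\beta y_s}{1+(\beta-q_k)y_s}\;\in\;R[[\bx,\by]].
$$
\end{definition}

Note that $\ev(\Omega)=1$. Apart from its numerator, $\Omega$ is a product of two of Lascoux's
non-symmetric Cauchy kernels. Using such a kernel to move an operator from one alphabet to
the other, as we do below, is an idea familiar from \cite{Lascoux,FL}.

\begin{theorem}\label{thm:formula}
For every $w\in S_n$, we have $G_w=\ev\bigl(\Delta_w(\Omega)\bigr)$.
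\end{theorem}

\begin{example}
Since $D(s_k)=\{(k,k)\}$, the theorem gives the well-known expression
$$
G_{s_k}\;=\;\frac{1-\ev(\tau_{k,k}(\Omega))}{-\beta}
\;=\;\frac1\beta\Big(\prod_{r\le k}(1+\beta x_r)(1+\beta y_r)-1\Big).
$$
\end{example}

The proof needs one lemma on two adjacent rows. Let $\sigma_i$ exchange $p_i$ and $p_{i+1}$.

\begin{lemma}\label{lem:rows}
Let $T:=\Delta_{i+1,k}\circ\Delta_{i,k}$, and suppose that $\sigma_i$ fixes $f$. Then
$\sigma_i$ fixes $T(f)$, and $T(p_if)=p_i\,T(f)$.
\end{lemma}
\begin{proof}
Write $(a,b,c):=(p_i,p_{i+1},q_k)$, and put $f_a:=\tau_{i,k}(f)$, $f_b:=\tau_{i+1,k}(f)$ and
$f_c:=f$. As $f$ is symmetric in $a$ and $b$, any permutation of $a,b,c$ permutes
$f_a,f_b,f_c$ in the same way. Hence
\begin{align*}
T(f)&\;=\;\frac1{c-b}\Big(\frac{f_c-f_a}{c-a}-\frac{f_b-f_a}{b-a}\Big)\\
&\;=\;\frac{f_a}{(a-b)(a-c)}+\frac{f_b}{(b-a)(b-c)}+\frac{f_c}{(c-a)(c-b)},
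\end{align*}
which is symmetric in $a$ and $b$. By \eqref{eq:leibniz}, we have
$\Delta_{i,k}(af)=a\,\Delta_{i,k}(f)-f_a$. The operator $\Delta_{i+1,k}$ commutes with
multiplication by $a$, and it kills $f_a$ because $f_a$ is symmetric in $b$ and $c$. Thus
$T(af)=a\,T(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We check that the series $\Phi_w:=\ev(\Delta_w(\Omega))$ satisfy \eqref{eq:recursion}.

\smallskip
\emph{The longest permutation.} Here $D(w_0)=\{(i,j)\mid i+j\le n\}$. We claim that applying
the operators of an initial segment $\lambda$ of $D(w_0)$ to $\Omega$ produces
\begin{equation}\label{eq:staircase}
\Omega\cdot\prod_{(r,s)\in\lambda}\frac{x_r+y_s+\beta x_ry_s}{(1+q_sx_r)(1+(\beta-p_r)y_s)}.
\end{equation}
This is clear for $\lambda=\varnothing$. Assume it for $\lambda$, and let $(i,j)$ be the next
cell. The factors of \eqref{eq:staircase} that involve $p_i$ or $q_j$ all lie in the
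denominator, and their product is $u(p_i)\,u(q_j)\,A$, where
$$
u(t):=\prod_{r<i}(1+tx_r)\prod_{s<j}(1+(\beta-t)y_s)\qquad\text{and}\qquad
A:=(1+p_ix_i)(1+(\beta-q_j)y_j).
$$
Since $\tau_{i,j}$ fixes $u(p_i)u(q_j)$, the effect of $\Delta_{i,j}$ is to multiply
\eqref{eq:staircase} by
$$
A\cdot\Delta_{i,j}(A^{-1})\;=\;\frac{\tau_{i,j}(A)-A}{(q_j-p_i)\,\tau_{i,j}(A)}
\;=\;\frac{x_i+y_j+\beta x_iy_j}{(1+q_jx_i)(1+(\beta-p_i)y_j)}.
$$
This proves the claim. Taking $\lambda=D(w_0)$ and applying $\ev$, we get $\Phi_{w_0}=G_{w_0}$.

\smallskip
\emph{The recursion.} Suppose that $j:=w(i)<w(i+1)$, and let $v:=ws_i$. Put
$$
\Sigma\;:=\;\frac{1+\beta x_{i+1}}{1+p_ix_{i+1}}\;\Omega .
$$
This adds the pair $(r,k)=(i+1,i)$ to the first product in $\Omega$. Therefore $\Sigma$ is
symmetric in $x_i,x_{i+1}$, and it is also symmetric in $p_i,p_{i+1}$. The first symmetry gives
$\partial_i((1+\beta x_{i+1})\Omega)=\partial_i((1+p_ix_{i+1})\Sigma)=-p_i\Sigma$. We thus have
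\begin{equation}\label{eq:two-sides}
\Phi_w=\ev\Delta_w\Big(\frac{1+p_ix_{i+1}}{1+\beta x_{i+1}}\,\Sigma\Big)
\qquad\text{and}\qquad
\partial_i\bigl((1+\beta x_{i+1})\Phi_v\bigr)=\ev\Delta_v(-p_i\Sigma),
\end{equation}
and we must show that the two right-hand sides agree.

Among the values $w(i+2),\ldots,w(n)$, let $I$ be the set of those less than $j$, and $J$ the
set of those between $j$ and $w(i+1)$. The diagrams $D(w)$ and $D(v)$ differ only in rows $i$
and $i+1$, where they occupy the following columns:
$$
\begin{array}{c|cc}
 & D(w) & D(v)\\ \hline
\text{row } i & I & I\cup\{j\}\cup J\\
\text{row } i+1 & I\cup J & I
\end{array}
$$
In both $\Delta_w$ and $\Delta_v$, we may let $\Delta_{i+1,k}$ act immediately after
$\Delta_{i,k}$ for each $k\in I$, since this only moves it past operators $\Delta_{i,k'}$ with
$k'>k$. Hence
$$
\Delta_w\;=\;\Gamma\circ\Lambda_{i+1}\circ C\qquad\text{and}\qquad
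\Delta_v\;=\;\Gamma\circ\Lambda_i\circ\Delta_{i,j}\circ C .
$$
Here $C$ applies the operators of rows $1,\ldots,i-1$ and then the pairs
$\Delta_{i+1,k}\circ\Delta_{i,k}$ for $k\in I$ in increasing order; $\Lambda_r$ applies the
$\Delta_{r,k}$ for $k\in J$ in increasing order; and $\Gamma$ applies the operators of rows
$i+2,\ldots,n$. Because $w^{-1}(j)=i$, these last rows have no cell in column $j$. So $\Gamma$
involves none of $p_i$, $p_{i+1}$, $q_j$.

Let $\Sigma':=C(\Sigma)$. The first $i-1$ rows involve neither $p_i$ nor $p_{i+1}$, so
Lemma~\ref{lem:rows} shows that $\sigma_i(\Sigma')=\Sigma'$ and $C(p_i\Sigma)=p_i\Sigma'$. As
$\Gamma\Lambda_{i+1}$ does not involve $p_i$ and $\ev(p_i)=\beta$, the first expression in
\eqref{eq:two-sides} is
$$
\ev\Gamma\Lambda_{i+1}\Big(\frac{1+p_ix_{i+1}}{1+\beta x_{i+1}}\,\Sigma'\Big)
\;=\;\ev\Gamma\Lambda_{i+1}(\Sigma').
$$
As $\Gamma\Lambda_i$ does not involve $q_j$ and $\ev(q_j)=0$, the second expression is, by
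\eqref{eq:leibniz},
$$
\ev\Gamma\Lambda_i\Delta_{i,j}(-p_i\Sigma')
\;=\;\ev\Gamma\Lambda_i\bigl(\Sigma'-q_j\Delta_{i,j}(\Sigma')\bigr)
\;=\;\ev\Gamma\Lambda_i(\Sigma').
$$
Finally, $\Lambda_i(\Sigma')=\sigma_i\Lambda_{i+1}\sigma_i(\Sigma')=\sigma_i\Lambda_{i+1}(\Sigma')$.
Since $\sigma_i$ commutes with $\Gamma$ and $\ev\circ\,\sigma_i=\ev$, the two expressions are equal.
\end{proof}

\section{The tower of a Rothe diagram}\label{sec:tower}

In this section, we realize $\ev\circ\,\Delta_w$ as a pushforward. That divided differences are
pushforwards along $\PP^1$-bundles is classical (see \cite{Demazure} and \cite[Appendix~C]{FP}).
Our tower is a variant of Magyar's description of Bott--Samelson varieties by configurations of
subspaces \cite{Magyar}. It was suggested by the closures in Grassmannians of spaces of matrices
with a prescribed pattern of zeros, studied by Liu \cite{Liu}. No result from these sources is
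needed below.

Fix $w\in S_n$ and $m\ge0$, and let $h:=c_1(\OO_{\PP^m}(1))$. On $\PP^m$, consider the bundle
$$
\sW\;:=\;\sE_1\oplus\cdots\oplus\sE_n\oplus\sF_1\oplus\cdots\oplus\sF_n,
\qquad\text{where } \sE_i:=\OO_{\PP^m}(1)\text{ and }\sF_j:=\OO_{\PP^m}.
$$
Let $\sH_j\subset\sW$ be the sum of all the summands except $\sF_j$. We shall construct a variety
over $\PP^m$ carrying subbundles $\sV_{i,j}\subset\sW$ of rank $n-i+j$, for $i,j\in[n+1]$, such that
the following conditions hold whenever the indices make sense:
\begin{enumerate}[\rm (a)]
\item $\sV_{i+1,j}\subset\sV_{i,j}$ and $\sV_{i,j}\subset\sV_{i,j+1}$;
\item $\sE_i\subset\sV_{i,j}$ if $j\ge w(i)$;
\item $\sV_{i,j}\subset\sH_j$ if $i\ge w^{-1}(j)$.
\end{enumerate}
As soon as the bundles involved are defined, we write
$$
P_{i,j}\;:=\;c_1(\sV_{i,j}/\sV_{i+1,j})\qquad\text{and}\qquad
Q_{i,j}\;:=\;c_1(\sV_{i,j+1}/\sV_{i,j}).
$$

\begin{construction}\label{con:tower}
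Start with $Y:=\PP^m$ and with the bundles
$$
\sV_{i,j}\;:=\;\bigoplus_{k\ge i}\sE_k\;\oplus\;\bigoplus_{k<j}\sF_k
\qquad\text{for } i=n+1\text{ or } j=n+1 .
$$
They satisfy (a)--(c), and we have $P_{i,n+1}=h$ and $Q_{n+1,j}=0$.

Now visit the cells of $[n]^2$ in reverse reading order. On reaching $(i,j)$, we already have
the bundles $\sV_{i+1,j}\subset\sV_{i+1,j+1}\subset\sV_{i,j+1}$. Thus
$\sK:=\sV_{i,j+1}/\sV_{i+1,j}$ has rank two and Chern roots $P_{i,j+1},Q_{i+1,j}$. We define
$\sV_{i,j}$ according to three cases.

\smallskip
\emph{Case 1: $(i,j)\in D(w)$.} Replace $Y$ by $\PP(\sK)$, and let
$\sV_{i,j}\subset\sV_{i,j+1}$ be the preimage of the tautological line subbundle of $\sK$. Then (a)
holds, and (b) and (c) impose no condition.

\smallskip
\emph{Case 2: $j\ge w(i)$.} Keep $Y$. By (a), both $\sV_{i+1,j}$ and $\sV_{i+1,j+1}$ lie in
$\sV_{i+1,n+1}$, which is a sum of summands of $\sW$ other than $\sE_i$. Hence
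$\sV_{i,j}:=\sV_{i+1,j}\oplus\sE_i$ is a subbundle of $\sW$, and (b) gives
$\sV_{i,j+1}=\sV_{i+1,j+1}\oplus\sE_i$. So (a) and (b) hold for $\sV_{i,j}$, while (c) is
inherited from $\sV_{i+1,j}$. Moreover, $P_{i,j}=h=P_{i,j+1}$.

\smallskip
\emph{Case 3: $j<w(i)$ and $i\ge w^{-1}(j)$.} Keep $Y$. By (a), both $\sV_{i,j+1}$ and
$\sV_{i+1,j+1}$ contain $\sV_{n+1,j+1}$, and therefore $\sF_j$. Hence
$\sV_{i,j}:=\sV_{i,j+1}\cap\sH_j$ is a subbundle with $\sV_{i,j+1}=\sV_{i,j}\oplus\sF_j$. By (c),
we have $\sV_{i+1,j}\subset\sH_j$, and so $\sV_{i+1,j+1}=\sV_{i+1,j}\oplus\sF_j$. Thus (a) and
(c) hold for $\sV_{i,j}$, while (b) imposes no condition. Moreover, $Q_{i,j}=0=Q_{i+1,j}$.

\smallskip
We denote the final variety by $Y_w$ and its projection by $\rho:Y_w\to\PP^m$. Since $\rho$ is a
composition of $\ell(w)$ $\PP^1$-bundles, $Y_w$ is a smooth projective variety of dimension
$m+\ell(w)$.
\end{construction}

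Let $\varphi_w:R\to A^*(Y_w)$ be the homomorphism to the Chow ring given by $\beta\mapsto h$,
$p_i\mapsto P_{i,1}$ and $q_j\mapsto Q_{1,j}$.

\begin{proposition}\label{prop:push}
For every $f\in R$, we have $\rho_*(\varphi_w(f))=\ev(\Delta_w(f))\big|_{\beta=h}$.
\end{proposition}
\begin{proof}
At each stage of the construction, define $\varphi:R\to A^*(Y)$ by sending $\beta$ to $h$, each
$p_i$ to the most recently defined class $P_{i,\bullet}$, and each $q_j$ to the most recently
defined class $Q_{\bullet,j}$. At the start $\varphi(f)=\ev(f)|_{\beta=h}$, and at the end
$\varphi=\varphi_w$.

Let $\varphi$ and $\varphi'$ be the maps just before and just after the visit to $(i,j)$. They
send $(p_i,q_j)$ to $(P_{i,j+1},Q_{i+1,j})$ and to $(P_{i,j},Q_{i,j})$, respectively, and they
agree on the other variables. Each of the two pairs has sum $c_1(\sK)$ and product $c_2(\sK)$.

In Cases 2 and 3, the pairs agree in one coordinate and hence in both, so $\varphi'=\varphi$.

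In Case 1, let $\eta:\PP(\sK)\to Y$ be the projection. Write $f=f_0+q_jf_1$ with $f_0,f_1\in R$
symmetric in $p_i,q_j$. Then $f_1=\Delta_{i,j}(f)$, and $\varphi'(f_k)$ is the pullback of
$\varphi(f_k)$ for $k=0,1$. Since $Q_{i,j}=c_1(\sK)+c_1(\OO_{\PP(\sK)}(1))$, formula
\eqref{eq:segre} gives $\eta_*(1)=0$ and $\eta_*(Q_{i,j})=1$. By the projection formula,
$$
\eta_*\bigl(\varphi'(f)\bigr)\;=\;\varphi\bigl(\Delta_{i,j}(f)\bigr).
$$
Pushing forward from the top of the tower, we meet the cells of $D(w)$ in reading order, and the
proposition follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to recognize $\varphi_w(\Omega)$ as a product of Chern polynomials of globally
generated bundles.

\begin{proof}[Proof of Theorem~\ref{thm:lorentzian}]
Apply Construction~\ref{con:tower} with $m:=d-\ell(w)$, so that $\dim(Y_w)=d$. Write $\OO(1)$ for
the pullback of $\OO_{\PP^m}(1)$, and recall that $\sV_{n+1,1}=0$ and $\sV_{1,n+1}=\sW$. For
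$i,j\in[n]$, set
$$
\sA_i\;:=\;\sV_{i,n+1}/\sV_{i,1}\qquad\text{and}\qquad
\sB_j\;:=\;(\sV_{1,j}/\sV_{n+1,j})^\vee\otimes\OO(1).
$$
The bundle $\sA_i$ is a quotient of $\sV_{i,n+1}\cong\OO(1)^{\oplus(n+1-i)}\oplus\OO^{\oplus n}$.
The kernel $\sV_{i,1}$ has Chern roots $P_{k,1}$ for $i\le k\le n$. Likewise, $\sB_j$ is a
quotient of
$$
(\sW/\sV_{n+1,j})^\vee\otimes\OO(1)\;\cong\;\OO^{\oplus n}\oplus\OO(1)^{\oplus(n+1-j)}.
$$
The kernel $(\sW/\sV_{1,j})^\vee\otimes\OO(1)$ has Chern roots $h-Q_{1,k}$ for $j\le k\le n$.
Therefore $\sA_i$ and $\sB_j$ are globally generated, and the Whitney formula gives
$$
c_{x_i}(\sA_i)=\prod_{k=i}^n\frac{1+hx_i}{1+P_{k,1}x_i}\qquad\text{and}\qquad
c_{y_j}(\sB_j)=\prod_{k=j}^n\frac{1+hy_j}{1+(h-Q_{1,k})y_j}.
$$
The product of these $2n$ Chern polynomials is $\varphi_w(\Omega)$. Applying
Proposition~\ref{prop:push} to each coefficient of $\Omega$, and then Theorem~\ref{thm:formula},
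we obtain
\begin{equation}\label{eq:push}
\rho_*\Big(\prod_{i=1}^nc_{x_i}(\sA_i)\prod_{j=1}^nc_{y_j}(\sB_j)\Big)\;=\;G_w\big|_{\beta=h}.
\end{equation}

Let $\sT:=\OO^{\oplus(m+1)}/\OO(-1)$ be the pullback of the universal quotient bundle of $\PP^m$.
It is globally generated, and $c_k(\sT)=h^k$ for all $k\ge0$. Suppose that $|\ba|+|\bb|\le d$.
Take the coefficient of $\bx^\ba\by^\bb$ in \eqref{eq:push}, multiply it by $h^{d-|\ba|-|\bb|}$,
and integrate over $\PP^m$. The result is
$$
g_{\ba,\bb}\;=\;\int_{Y_w}\prod_{i=1}^nc_{a_i}(\sA_i)\cdot\prod_{j=1}^nc_{b_j}(\sB_j)\cdot
c_{d-|\ba|-|\bb|}(\sT).
$$
Hence $F_{w,d}$ is the polynomial of Lemma~\ref{lem:chern} for the bundles
$\sA_1,\ldots,\sA_n,\sB_1,\ldots,\sB_n,\sT$ on $Y_w$, and so it is denormalized Lorentzian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The recursion leads from $\G_w$ to $\G_{\mathrm{id}}$, which equals $1$ by
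Theorem~\ref{thm:formula}. Thus $\G_w\neq0$, and $d:=\deg(\G_w)\ge\ell(w)$. By
Theorem~\ref{thm:lorentzian} and Theorem~\ref{thm:BH}(ii), the set
$$
\Supp\bigl(\Nm(F_{w,d})\bigr)\;=\;\big\{(\ba,\bb,d-|\ba|-|\bb|)\mid(\ba,\bb)\in\Supp(\G_w)\big\}
$$
is $M$-convex. This says that $\Supp(\G_w)$ is $M^\natural$-convex. As noted after
Definition~\ref{def:convex}, it then contains every lattice point of its convex hull.
\end{proof}

\end{document}
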